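\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}^n}
\newcommand{\Sp}{\mathbb{S}^{n-1}}
\newcommand{\Om}{\Omega}
\newcommand{\Si}{\Sigma}
\newcommand{\p}{\partial}
\newcommand{\n}{\nabla}
\newcommand{\ep}{\epsilon}
\newcommand{\ka}{\kappa}
\newcommand{\Ha}{\mathcal{H}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[A partially overdetermined problem in a ball]{A partially overdetermined problem in a ball under the hemisphere condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the partially overdetermined problem of Guo and Xia in the unit ball, together with its capillary version. We prove that if the trace of the domain on $\Sp$ lies in a closed hemisphere and the problem has a solution without zeros, then the domain is cut out by a spherical cap. The domain need not lie in a half ball, and no regularity is required at the contact set. As a consequence, the theorem of Guo and Xia holds for all weak solutions. Examples in every dimension show that the hemisphere cannot be enlarged.
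\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Serrin \cite{Se} proved that balls are the only smooth bounded domains $\Om\subset\R^n$ in which the overdetermined boundary value problem (BVP)
\[
\Delta u=1\ \text{ in }\Om,\qquad u=0,\quad \p_\nu u=c\ \text{ on }\p\Om
\]
can be solved. He used the moving planes introduced by Alexandrov \cite{Al} for closed embedded hypersurfaces of constant mean curvature (CMC). Weinberger \cite{We} gave a second proof, based on a $P$-function and an integral identity.

Alexandrov's theorem has a counterpart in the unit ball $\B$. By Ros and Souam \cite{RS}, an embedded capillary CMC hypersurface whose \emph{boundary} lies in a hemisphere of $\Sp$ is a spherical cap or a flat disk. Wang and Xia \cite{WX} gave an integral proof for free boundary hypersurfaces, under the stronger assumption that the \emph{whole hypersurface} lies in the half ball $\B_+=\B\cap\{x_n>0\}$.

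The corresponding Serrin-type problem was proposed by Guo and Xia \cite{GX}. For a connected open set $\Om\subset\B$, $n\ge2$, write
\[
\Si=\p\Om\cap\B,\qquad \Gamma=\bar\Si\cap\Sp,\qquad T=\p\Om\setminus\bar\Si\subset\Sp .
\]
Given $c,\ka\in\R$, consider
\begin{equation}\label{overd}
\begin{cases}
\Delta u=1, &\text{in }\Om,\\
u=0,\quad \p_\nu u=c, &\text{on }\Si,\\
\p_{\bar N}u=u+\ka, &\text{on }T,
\end{cases}
\end{equation}
where $\nu$ and $\bar N(x)=x$ are the outward unit normals. For $\ka=0$ this is the Euler--Lagrange system of a partial torsional rigidity under a volume constraint. The model solutions are
\begin{equation}\label{model}
u(x)=\frac1{2n}\big(|x-z|^2-n^2c^2\big),\qquad |z|^2=1+n^2c^2-2n\ka .
\end{equation}

For $\ka=0$ and $\Gamma$ a smooth submanifold, \cite[Theorem 1.1]{GX} states that a weak solution is of the form \eqref{model}, provided that
\begin{equation}\label{old}
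\Om\subset\B_+\qquad\text{and}\qquad u\in W^{1,\infty}(\Om)\cap W^{2,2}(\Om).
\end{equation}
Magnanini and Poggesi \cite{MP} recast the proof as a single integral identity, from which they derived rigidity under an integral condition and stability estimates. Jia, Lu, Xia and Zhang \cite{JLXZ} extended the theorem to all $\ka$, for solutions $u\le0$. Both assumptions in \eqref{old} are kept in these works. The second is known to hold when $\Si$ meets $\Sp$ orthogonally \cite{GX} or at an angle not exceeding $\pi/2$ (see the introduction of \cite{JLXZ}). For related problems in cones, in space forms and in a half space, see \cite{PT,GX2,JLXZ2,Li}.

In this paper we remove the second assumption in \eqref{old} and replace the first by a hemisphere condition as in \cite{RS}. We call $\Om$ \emph{admissible} if $\Si$ and $T$ are nonempty, $\Si$ is a smooth hypersurface of the open ball with $\Om$ locally on one side of it, and $\Ha^{n-1}(\Gamma)=0$. A \emph{solution} is a function $u\in C^\infty(\Om\cup\Si\cup T)$ satisfying \eqref{overd}. Thus $\Gamma$ need not be a manifold, no contact angle is assumed to exist, and $u$ is not even assumed to be bounded near $\Gamma$.

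\begin{theorem}\label{main}
Let $c,\ka\in\R$, and let $\Om\subset\B$ be admissible with
\begin{equation}\label{hemi}
\p\Om\cap\Sp\subset\{x_n\ge0\}.
\end{equation}
Suppose that \eqref{overd} has a solution $u$ without zeros in $\Om$. Then $|\ka|<|c|$, and $u$ is given by \eqref{model} for some $z\in\R^n$. Moreover, either
\[
c>0\ \text{ and }\ \Om=\B\cap B_{nc}(z),\qquad\text{or}\qquad c<0\ \text{ and }\ \Om=\B\setminus\bar B_{n|c|}(z).
\]
\end{theorem}

By the strong maximum principle, a solution $u\le0$ has no zeros in $\Om$. Hence Theorem \ref{main} contains the rigidity theorem of \cite{JLXZ}. It also characterizes domains which lie in no half ball, such as $\B\cap B_r(z)$ with $1-r<|z|<r<1$.

In the half ball, with $\ka\le0$, the sign of a weak solution follows from a maximum principle \cite[Proposition 2.3]{GX}. That principle can fail under \eqref{hemi}. We show that the sign of $c$ is then enough.

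\begin{theorem}\label{main2}
Let $\ka\le0$, and let $\Om$ be as in Theorem \ref{main}, with $\Ha^{n-2}(\Gamma)<\infty$. Let $u\in W^{1,2}(\Om)$ be a solution of \eqref{overd}. If $c\ge0$, or if $\Om\subset\B_+$, then $c>0$, $\Om=\B\cap B_{nc}(z)$, and $u$ is given by \eqref{model}.
\end{theorem}

The weak solutions of \cite{GX} belong to $W^{1,2}(\Om)$ and are smooth away from $\Gamma$. Therefore \cite[Theorem 1.1]{GX} holds without its regularity assumption. Our last result shows that \eqref{hemi} is optimal, even among regular solutions.

\begin{theorem}\label{sharp}
Let $n\ge2$, $\ka=0$ and $\delta>0$. There is an admissible domain $\Om\subset\B\cap\{|x_n|<\delta\}$ with $\Om=-\Om$ on which \eqref{overd} has a negative solution $u\in C^2(\bar\Om)$ for some $c>0$. The hypersurface $\bar\Si$ is of class $C^2$ and meets $\Sp$ orthogonally, and it is not a spherical cap.
\end{theorem}

Our results leave open the case of sign-changing solutions when $\ka>0$, or when $c<0$ and $\Om\not\subset\B_+$.

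Let us describe the proof of Theorem \ref{main}. The works \cite{GX,MP,JLXZ} rest on the identity
\begin{equation}\label{oldid}
\int_\Om x_n\,u\,\big|\n^2u-\tfrac1nI\big|^2\,dx=0,
\end{equation}
whose integrand changes sign once $\Om$ leaves the half ball. Moving planes alone do not suffice either, because the Robin condition is not preserved by reflection in planes that miss the origin. We combine the two methods. Planes moving up from below reach $\{x_n=0\}$ without meeting $T$, and they show that $|u|$ dominates its mirror image in $\B_+$. We then prove an identity involving both $u$ and its mirror image (Proposition \ref{identity}), in which this inequality gives all terms the same sign. To justify it, we show that $\n u$ and $u\n^2u$ are automatically bounded. Here we use the Harnack--Hopf argument of the one-phase free boundary problem (cf.\ \cite{AC}), arranged so that the barriers never touch $\Gamma$.

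In Section 2 we establish the sign and the bounds for solutions. Theorems \ref{main} and \ref{main2} are proved in Section 3, and Theorem \ref{sharp} in Section 4.

\section{Mixed boundary value problem}

In Sections 2 and 3, $\Om$ is admissible and $u$ is a solution of \eqref{overd}, extended by zero to $\B\setminus\Om$. Condition \eqref{hemi} is assumed only where stated.

If an open ball $D$ meets $\Om$ but not $\Si$, then the convex set $D\cap\B$ does not meet $\p\Om$. Hence
\begin{equation}\label{convex}
D\cap\B\subset\Om,\qquad D\cap\Sp\subset T .
\end{equation}
In particular, a point of $\Sp$ lies in $T$ if and only if it has a neighborhood whose intersection with $\B$ is contained in $\Om$. Set
\[
q=\frac{1+|x|^2}{2n}-\ka,\qquad \phi=u-q .
\]
Since $\Delta q=1$, and $\p_{\bar N}q=q+\ka$ on $\Sp$, we have
\begin{equation}\label{phi}
\Delta\phi=0\ \text{ in }\Om,\qquad \p_{\bar N}\phi=\phi\ \text{ on }T .
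\end{equation}
We write $x^*=(x_1,\dots,x_{n-1},-x_n)$ and $\tilde g(x)=g(x^*)$ for any function $g$.

\begin{prop}\label{sign}
Let $\ka\le0$, $\Ha^{n-2}(\Gamma)<\infty$ and $u\in W^{1,2}(\Om)$. If $c\ge0$, or if $\Om\subset\B_+$, then $u<0$ in $\Om$.
\end{prop}

\begin{proof}
On $W^{1,2}(\B)$ consider the form
\[
Q(f,g)=\int_{\B}\langle\n f,\n g\rangle\,dx-\int_{\Sp}fg\,dA .
\]
The first nonzero Steklov eigenvalue of $\B$ is $1$, so $Q(f,f)\ge0$ whenever $\int_{\Sp}f\,dA=0$. Consequently $Q$ is not negative definite on any two-dimensional subspace.

The extension of $u$ by zero is in $W^{1,2}(\B)$ and is Lipschitz away from $\Gamma$. If $k$ is Lipschitz and vanishes near $\Gamma$, Green's formula gives
\begin{align}
Q(q,k)&=-\int_{\B}k\,dx+\ka\int_{\Sp}k\,dA,\label{Qq}\\
Q(\phi,k)&=\int_{\B\setminus\Om}k\,dx+c\int_\Si k\,dA-\ka\int_{\Sp\setminus T}k\,dA,\label{Qphi}
\end{align}
and \eqref{Qq} in fact holds for all $k\in W^{1,2}(\B)$.

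The compact set $\Gamma$ has zero capacity; see \cite[Section 4.7]{EG} for $n\ge3$, while for $n=2$ it is finite. So there are Lipschitz functions $0\le\eta_j\le1$ which vanish near $\Gamma$ and tend to $1$ in $W^{1,2}(\B)$ and almost everywhere. Take $k=\eta_j\min\{u_\pm,M\}$ in \eqref{Qphi}, where $u_\pm=\max\{\pm u,0\}$. Letting $j\to\infty$ and then $M\to\infty$, we get
\begin{equation}\label{orth}
Q(\phi,u_+)=Q(\phi,u_-)=0 .
\end{equation}

Suppose that $u_+\not\equiv0$. By \eqref{orth} and \eqref{Qq},
\[
Q(u_+,u_+)=Q(u,u_+)=Q(q,u_+)<0 .
\]
If $\Om\subset\B_+$, then $u_+$ and $\tilde u_+$ are $Q$-orthogonal, and $Q$ is negative on both. This is impossible.

If $c\ge0$, take $k=\eta_jq\ge0$ in \eqref{Qphi}. In the limit,
\[
Q(\phi,q)\ge\int_{\B\setminus\Om}q\,dx>0,
\]
because $\B\setminus\Om$ has interior points. By \eqref{orth}, $Q(\phi,\phi)=Q(\phi,u)-Q(\phi,q)<0$. Now $\phi$ and $u_+$ are $Q$-orthogonal and $Q$ is negative on both, which is again impossible.

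Thus $u\le0$, and $u<0$ by the strong maximum principle.
\end{proof}

From now on we assume that $u$ has no zeros in $\Om$, and we write $u=\sigma v$ with $\sigma\in\{1,-1\}$ and $v=|u|$.

\begin{prop}\label{bounds}
Let $d(x)=\dist(x,\Si)$. There is a constant $C$ such that
\[
|u|\le Cd,\qquad |\n u|\le C,\qquad |\n^2u|\le C/d\qquad\text{in }\Om .
\]
\end{prop}

\begin{proof}
The set $\{x\in\bar\Om:d(x)\ge10^{-3}\}$ is a compact subset of $\Om\cup T$, so only points with $d<10^{-3}$ need to be considered.

\emph{Step 1.} Let $D=B_r(y_0)\subset\Om$ be a ball with $\bar D\subset\B$ such that $\p D$ contains a point $p\in\Si$. We claim that
\begin{equation}\label{hopf}
v(y)\le Cr\Big(\frac r{\dist(y,\p D)}\Big)^{n-1}\qquad\text{for }y\in D .
\end{equation}
The function $H=v-\frac\sigma{2n}(|x-y_0|^2-r^2)$ is harmonic in $D$, nonnegative on $\p D$, and zero at $p$. Harnack's inequality in the ball reads
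\[
\frac{r^{n-2}(r-s)}{(r+s)^{n-1}}H(y_0)\le H(y)\le\frac{r^{n-2}(r+s)}{(r-s)^{n-1}}H(y_0),\qquad s=|y-y_0| .
\]
Letting $y\to p$ radially in the first inequality gives
\[
H(y_0)\le2^{n-1}r|\n H(p)|\le2^{n-1}r(|c|+1).
\]
The second inequality then gives \eqref{hopf}.

\emph{Step 2.} Fix $x\in\Om$ with $d=d(x)<10^{-3}$. If $1-|x|\ge2d$, then \eqref{hopf} with $D=B_d(x)$ gives $v(x)\le Cd$. Assume therefore that $1-|x|<2d$, and put
\[
y=(1-d/4)x,\qquad D_0=B_{d/8}(y).
\]
By \eqref{convex}, $\bar D_0\subset\B\cap B_{d/2}(x)\subset\Om$. We show that $v(y)\le Cd$.

Choose $p\in\Si$ with $|p-x|<2d$, and let $e=p/|p|$, $\lambda=400d$ and $D_1=B_\lambda((1-\lambda)e)\subset\B$. Since $0<1-|p|<4d$, we have $p\in D_1$. Every $\xi\in D_0$ satisfies $1-|\xi|^2\ge d/8$ and $|\xi-e|<7d$, so
\[
\lambda^2-|\xi-(1-\lambda)e|^2=\lambda(1-|\xi|^2)-(1-\lambda)|\xi-e|^2\ge50d^2-49d^2>0 .
\]
Thus $D_0\subset D_1$. The balls $D_s=(1-s)D_0+sD_1$, $0\le s\le1$, contain $D_0$ and have radius at most $400d$. For $s<1$ their closures lie in $\B$. Since $p\in D_s$ for $s$ near $1$, there is a first $s\in(0,1)$ for which $\bar D_s$ meets $\Si$. Applying \eqref{hopf} to this ball gives $v(y)\le Cd$.

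\emph{Step 3.} We pass from $y$ to $x$. On $\B\cap B_d(x)$ define
\[
W(\xi)=\frac{v(\xi)+\sigma\ka(1-|\xi|)}{|\xi|}\ge-Cd .
\]
In polar coordinates with $t=\log|\xi|$, it satisfies
\[
W_{tt}+nW_t+\Delta_{\Sp}W+(n-1)W=\sigma\big(e^t-(n-1)\ka\big),
\]
and by \eqref{convex} we have $W_t=0$ on $B_d(x)\cap\Sp$. The even extension of $W$ across $t=0$ therefore solves a uniformly elliptic equation with bounded coefficients and bounded right-hand side. We apply the interior Harnack inequality \cite[Theorems 8.17 and 8.18]{GT} to $W+Cd$, along a bounded number of balls of radius comparable to $d$ that cover the segment from $y$ to $x$. This gives $v(x)\le C(v(y)+d)\le Cd$.

\emph{Step 4.} We now have $|u|\le Cd(\cdot)$ in all of $\Om$. For $x$ as in Step 2, the function $\hat u(\xi)=u(x+d\xi)/d$ is bounded, uniformly in $x$, on the part of $\{|\xi|<1/2\}$ corresponding to $\B$. There $\Delta\hat u=d$. The only boundary present is a piece of a sphere of radius $1/d$, on which $\p_{\bar N}\hat u=d\hat u+\ka$. The Schauder estimates \cite[Chapter 6]{GT} bound $\n\hat u(0)$ and $\n^2\hat u(0)$ uniformly, which gives the remaining assertions.
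\end{proof}

\section{Partially overdetermined BVP}

Let $P=|\n u|^2-\frac2nu$ be the usual $P$-function. On $\Om\cup\Si\cup T$ define the symmetric matrices
\[
A=\n^2u-\tfrac1nI=\n^2\phi,\qquad S=uA+\tfrac12(c^2-P)I .
\]
We extend $S$ by zero to $\B\setminus\Om$. Let $E_n=(0,\dots,0,1)$.

\begin{prop}\label{stress}
The field $S$ is bounded and locally Lipschitz in $\B$, and $S\bar N$ is parallel to $\bar N$ on $T$. If $f$ is harmonic in an open subset of $\Om$ and $Z_f=x_n\n f-fE_n$, then in that subset
\begin{equation}\label{divSZ}
\dv(SZ_f)=x_n\,u\,\langle A,\n^2f\rangle .
\end{equation}
\end{prop}

\begin{proof}
Boundedness follows from Proposition \ref{bounds}. On $\Si$ we have $u=0$ and $P=c^2$, so $S=0$. Hence the extension is locally Lipschitz.

Differentiating $\langle x,\n\phi\rangle-\phi=0$ along a vector $\tau$ tangent to $T$ gives $\langle Ax,\tau\rangle=0$, as in \cite[Proposition 2.4]{GX}. So $S\bar N$ is parallel to $\bar N$.

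Finally, $\dv A=0$ and $\n P=2A\n u$, so $\dv S=0$ in $\Om$. The symmetric part of $\n Z_f$ is $x_n\n^2f$, which is trace free. This gives \eqref{divSZ}.
\end{proof}

The field $Z_\phi$ is a combination of $x_n\n u-uE_n$, of $E_n$, and of the conformal Killing field of \cite{WX}. The choice $f=\phi$ leads to \eqref{oldid}, as in \cite{GX,MP,JLXZ}. We make a different choice below the plane $\{x_n=0\}$. Write $\Om_\pm=\Om\cap\{\pm x_n>0\}$.

\begin{prop}\label{identity}
Suppose that $v\ge\tilde v$ in $\B_+$. Then
\begin{equation}\label{newid}
\int_{\Om_+}x_n(v-\tilde v)|A|^2\,dx+\int_{\Om_-}|x_n|\,v\,|\n^2(u-\tilde u)|^2\,dx=0 .
\end{equation}
Consequently, either $A\equiv0$ or $u\equiv\tilde u$.
\end{prop}

\begin{proof}
By the hypothesis, $x^*\in\Om_+$ for every $x\in\Om_-$. By the description of $T$ following \eqref{convex}, also $x^*\in T$ for every $x\in T$ with $x_n<0$. Hence $\tilde\phi$ is harmonic in $\Om_-$, and $\p_{\bar N}\tilde\phi=\tilde\phi$ on $T\cap\{x_n<0\}$. Define
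\[
f=\begin{cases}\phi,&x_n\ge0,\\ 2\tilde\phi-\phi,&x_n<0.\end{cases}
\]
On $\{x_n=0\}$ the field $Z_f$ equals $-\phi E_n$ from both sides. To define $Z_f$ outside $\Om$, use in these formulas any smooth extension of $\phi|_{\Om\cup\Si}$ to $\B$. Then $SZ_f$ is locally Lipschitz in $\B$ and vanishes outside $\Om$. It is bounded by Propositions \ref{bounds} and \ref{stress}.

Since $q$ is even in $x_n$, we have $\phi-\tilde\phi=u-\tilde u$. So \eqref{divSZ} gives
\[
\sigma\dv(SZ_f)=
\begin{cases}
x_nv|A|^2&\text{in }\Om_+,\\
x_nv\big(|\n^2\tilde\phi|^2-|\n^2(u-\tilde u)|^2\big)&\text{in }\Om_- .
\end{cases}
\]
Integrate over $B_\rho=B_\rho(0)$ with $\rho<1$, and substitute $x\mapsto x^*$ in the term containing $|\n^2\tilde\phi|^2$. We obtain
\begin{multline}\label{rho}
\int_{\Om_+\cap B_\rho}x_n(v-\tilde v)|A|^2\,dx+\int_{\Om_-\cap B_\rho}|x_n|\,v\,|\n^2(u-\tilde u)|^2\,dx\\
=\sigma\rho^{n-1}\int_{\Sp}\big\langle(SZ_f)(\rho\omega),\omega\big\rangle\,dA(\omega).
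\end{multline}

Let $\rho\to1$. If $\omega\notin\bar\Om$, the integrand on the right is eventually zero. If $\omega\in T$ and $\omega_n\ne0$, it tends to $\langle Z_f,S\bar N\rangle(\omega)$. This limit is zero, because $S\bar N$ is parallel to $\bar N$ and
\[
\langle Z_f,\bar N\rangle=x_n(\p_{\bar N}f-f)=0\qquad\text{on }T .
\]
The remaining points $\omega$ lie on $\Gamma$ or on the equator and form a null set. By dominated convergence the right side of \eqref{rho} tends to zero, and \eqref{newid} follows by monotone convergence.

Both integrands in \eqref{newid} are nonnegative, so $(v-\tilde v)|A|^2=0$ in $\Om_+$. If $A\not\equiv0$, its zero set is nowhere dense, since $A$ is real analytic and $\Om$ is connected. Then $v=\tilde v$ in $\Om_+$. In $\B_+\setminus\Om$ we have $0\le\tilde v\le v=0$. Hence $u\equiv\tilde u$.
\end{proof}

The hypothesis of Proposition \ref{identity} is supplied by Serrin's moving plane argument \cite{Se}. We use his corner lemma \cite[Lemma 1]{Se} in the following form. Let $U$ be the part of a $C^2$ domain on one side of a hyperplane that contains the normal to the domain at a boundary point $p$. If $w\in C^2(\bar U)$ is harmonic and nonnegative, and $w$, $\n w$, $\n^2w$ vanish at $p$, then $w\equiv0$ near $p$.

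\begin{prop}\label{moving}
If \eqref{hemi} holds, then $v\ge\tilde v$ in $\B_+$.
\end{prop}

\begin{proof}
Let $t_0=\inf_\Om x_n$. If $t_0\ge0$, then $\tilde v=0$ in $\B_+$, so assume $t_0<0$. For $t<0$, let $x^t$ be the reflection of $x$ in the plane $\Pi_t=\{x_n=t\}$. Put
\[
\Om_t=\Om\cap\{x_n<t\},\qquad \Om_t'=\{x^t:x\in\Om_t\}.
\]
By \eqref{hemi}, $\bar\Om\cap\{x_n\le t\}$ is a compact subset of $\B$. So is its reflection, since $|x^t|\le|x|$ when $x_n\le t<0$. Thus $T$ and $\Gamma$ play no role in what follows.

Whenever $\Om_t'\subset\Om$, the function $w_t(x)=v(x)-v(x^t)$ is harmonic in $\Om_t'$ and nonnegative on $\p\Om_t'$. Therefore $w_t\ge0$ in $\Om_t'$. It suffices to show that $\Om_t'\subset\Om$ for all $t<0$, because we may then let $t\to0$.

Suppose not, and let $t\in[t_0,0)$ be the infimum of the values for which the inclusion fails. Then $\Om_t'$ is an open subset of $\bar\Om\cap\B$. As $\Om$ lies on one side of $\Si$, it follows that $\Om_t'\subset\Om$. This inclusion forces $\nu_n\le0$ on $\Si\cap\Pi_t$. There are $t_k\downarrow t$ and $x_k\in\Om_{t_k}$ with $x_k^{t_k}\notin\Om$, and we may assume $x_k\to p$. Then $p\in\bar\Om$, $p_n\le t$ and $p^t\notin\Om$.

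\emph{Case 1: $p_n<t$.} Both $p$ and $p^t$ lie on $\Si$, and $\Om_t'$ touches $\Si$ from inside at $p^t$. Since $\p_\nu u$ is constant, $w_t$ and $\n w_t$ vanish at $p^t$. By Hopf's lemma, $w_t$ vanishes on a component of $\Om_t'$.

\emph{Case 2: $p_n=t$.} Here $p\in\Si$. The vertical segment from $x_k$ to $x_k^{t_k}$ first leaves $\Om$ at a point of $\Si$ where $\nu_n\ge0$. Hence $\nu_n(p)=0$. In particular $t>t_0$, since $\nu=-E_n$ on $\Si\cap\Pi_{t_0}$.

Because $w_t$ is odd with respect to $\Pi_t$, its only derivatives of order at most two that can be nonzero at $p$ are $2\p_nv$ and $2\p_i\p_nv$ with $i<n$. We have $\n u=c\nu$ on $\Si$, and $E_n$ is tangent to $\Si$ at $p$. So $\p_nu(p)=0$ and $\n^2u(E_n,\nu)=0$ at $p$. If $\tau$ is tangent to $\Si\cap\Pi_t$ at $p$, then $\n^2u(\tau,E_n)=c\,\p_\tau\nu_n=0$, because $\nu_n|_{\Si\cap\Pi_t}$ has a maximum at $p$. Thus $w_t$ vanishes to second order at $p$. By the corner lemma and the strong maximum principle, $w_t$ again vanishes on a component of $\Om_t'$.

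In both cases, let $U'$ be this component and let $U$ be its reflection, which is a component of $\Om_t$. Since $w_t=0$ on $\bar U'$, we have $v=0$ on $\p U'\setminus\Pi_t$. So this set does not meet $\Om$, and neither does $\p U\setminus\Pi_t$. It follows that $U\cup U'\cup(\Om\cap\p U)$ is open and relatively closed in $\Om$, and hence equals $\Om$. Then $\bar\Om\subset\B$, which contradicts $T\ne\emptyset$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main}.}
By Propositions \ref{moving} and \ref{identity}, either $A\equiv0$ or $u\equiv\tilde u$. In the second case $T$ is symmetric about the equator. This is impossible, because $T$ is a nonempty open subset of the closed upper hemisphere. Hence $\n^2u=\frac1nI$.

Since $u$ vanishes on the hypersurface $\Si$, we get $u=\frac1{2n}(|x-z|^2-r^2)$ for some $z\in\R^n$ and $r>0$. The set $\Om$ is disjoint from $\p B_r(z)$, while $\Si\subset\p B_r(z)$. So $\Om$ is a component of $\B\setminus\p B_r(z)$. The condition $\p_\nu u=c$ gives $r=nc$ if $u<0$, and $r=-nc$ if $u>0$. The condition on $T$ gives $|z|^2=1+r^2-2n\ka$.

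Finally, $T$ is neither empty nor dense in $\Sp$, so $\p B_r(z)$ crosses $\Sp$ transversally. This means $|1-r|<|z|<1+r$, that is, $|\ka|<|c|$. The two components of $\B\setminus\p B_r(z)$ are then the two sets in the statement. \qed

\medskip

\noindent{\bf Proof of Theorem \ref{main2}.}
Proposition \ref{sign} gives $u<0$, and Theorem \ref{main} applies. \qed

\section{Non-spherical solutions}

In this section $\ka=0$ and $\alpha\in(0,1)$ is fixed. We construct thin domains near $\{x_n=0\}$. For $n\ge3$ they are half tubes along the equator, modelled on the CMC half tubes of Fall and Mahmoudi \cite{FM}. For $n=2$ such a tube is disconnected, and we use a strip along a diameter instead.

\begin{prop}\label{tube}
Let $D\subset\R^2$ be the unit disk. For small $\ep>0$ there are a $C^{2,\alpha}$ domain $D_\ep$ and a function $w\in C^{2,\alpha}(\bar D_\ep)$, both symmetric in $y_1$ and in $y_2$, such that
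\begin{equation}\label{tubeeq}
\Delta w-n\ep\sgn(y_2)\p_2w-(n-2)\ep\tan(\ep y_1)\p_1w+(n-1)\ep^2w=e^{-\ep|y_2|}
\end{equation}
in $D_\ep$, and $w=0$, $\p_\nu w=\frac12$ on $\p D_\ep$. The domain $D_\ep$ is star-shaped and tends to $D$ in $C^{2,\alpha}$ as $\ep\to0$.
\end{prop}

\begin{proof}
All function spaces in this proof consist of functions that are even in each variable. Let $f\in C^{2,\alpha}(\bar D)$ be harmonic and small, and let $W\in C^{2,\alpha}(\bar D)$ vanish on $\p D$. Put
\[
\Phi_f(y)=(1+f(y))y,\qquad w=W\circ\Phi_f^{-1}.
\]
Define $\mathcal F(\ep,f,W)\in C^\alpha(\bar D)\times C^{1,\alpha}(\p D)$ as follows. Its first component is the difference of the two sides of \eqref{tubeeq}, composed with $\Phi_f$. Its second component is $|\n w|^2\circ\Phi_f-\frac14$.

The map $\mathcal F$ is smooth near $(0,0,w_0)$, where $w_0=(|y|^2-1)/4$. Indeed, $(\n w)\circ\Phi_f\in C^{1,\alpha}$ and $(\n^2w)\circ\Phi_f\in C^\alpha$ depend smoothly on $(f,W)$. Composition with $\Phi_f$ leaves $\sgn(y_2)$ unchanged and turns $|y_2|$ into $(1+f)|y_2|$. Also, $(\p_2w)\circ\Phi_f$ is odd in $y_2$, and multiplication by $\sgn(y_2)$ maps such $C^{1,\alpha}$ functions boundedly into Lipschitz functions.

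We have $\mathcal F(0,0,w_0)=0$. For a variation $(\dot f,\dot W)$ put
\[
\varphi=\dot W-\dot f\langle y,\n w_0\rangle=\dot W-\tfrac12|y|^2\dot f .
\]
On $\p D$ we have $\varphi=-\dot f/2$. Since $\dot f$ is harmonic, $(\dot f,\dot W)\mapsto\varphi$ is an isomorphism onto $C^{2,\alpha}(\bar D)$. The derivative of $\mathcal F$ in the direction $(\dot f,\dot W)$ is
\[
\big(\Delta\varphi,\ \langle y,\n\varphi+\tfrac12\dot fy\rangle\big)=(\Delta\varphi,\ \p_r\varphi-\varphi).
\]
This Robin operator is Fredholm of index zero. A harmonic function with $\p_r\varphi=\varphi$ on $\p D$ is linear, so it vanishes if it is even. Thus the derivative is invertible, and the implicit function theorem gives the result with $D_\ep=\Phi_f(D)$.
\end{proof}

For the planar case we parametrize the domain conformally, in the spirit of the description of Serrin bands in \cite{CFM}. Let $\tau>0$ be the root of $\tau\tanh\tau=1$. Let $R=(-\ell,\ell)\times(-1,1)$, with coordinate $\zeta=a+ib$.

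\begin{prop}\label{strip}
There is $M>0$ with the following property. For every large $\ell$ with $|\sin\tau\ell|=1$, there is a harmonic function $\omega$ on $R$, even in $a$ and in $b$, with $\|\omega\|_{C^{1,\alpha}(\bar R)}\le M/\ell$ and
\begin{equation}\label{stripbc}
\p_\nu\omega=\lambda\sinh\omega\ \text{ on }|b|=1,\qquad \p_\nu\omega=\mu e^\omega\ \text{ on }|a|=\ell,
\end{equation}
where
\begin{equation}\label{lamu}
\frac1\lambda=\int_0^1\cosh\omega(0,b)\,db,\qquad \frac1\mu=\int_0^\ell e^{\omega(a,0)}\,da .
\end{equation}
\end{prop}

\begin{proof}
All functions are even in each variable, and constants do not depend on $\ell$. We first consider the linear problem
\begin{equation}\label{lin}
\Delta\omega=0,\qquad \p_\nu\omega-\omega=F\ \text{ on }|b|=1,\qquad \p_\nu\omega=G\ \text{ on }|a|=\ell,
\end{equation}
and prove that
\begin{equation}\label{linest}
\|\omega\|_{C^{1,\alpha}}\le C\big(\ell\|F\|_{C^\alpha}+\|G\|_{C^\alpha}\big).
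\end{equation}

By local regularity for the Neumann problem, weak solutions satisfy
\begin{equation}\label{local}
\|\omega\|_{C^{1,\alpha}}\le C\big(\|\omega\|_\infty+\|F\|_{C^\alpha}+\|G\|_{C^\alpha}\big).
\end{equation}
This holds also at a corner. There one extends the Neumann data of each side evenly past the corner and subtracts the two half-plane solutions. The remainder extends harmonically by reflection.

Let $m(a)=\int_0^1\omega(a,b)\cosh(\tau b)\,db$. Integration by parts gives
\[
m''+\tau^2m=-F\cosh\tau,\qquad m'(0)=0,\qquad m'(\ell)=\int_0^1G(b)\cosh(\tau b)\,db .
\]
Since $|\sin\tau\ell|=1$, this implies $\|m\|_\infty\le C(\ell\|F\|_\infty+\|G\|_\infty)$. To obtain \eqref{linest}, it remains to show that
\[
\|\omega\|_\infty\le C\big(\|m\|_\infty+\|F\|_{C^\alpha}+\|G\|_{C^\alpha}\big).
\]
Suppose this fails. Normalize a sequence of counterexamples by $\|\omega\|_\infty=1$, translate a maximum point of $|\omega|$ to $a=0$, and pass to the limit using \eqref{local}. After reflecting in any remaining vertical sides, we obtain a nonzero bounded harmonic function on $\R\times(-1,1)$. It is even in $b$, satisfies $\p_\nu\omega=\omega$, and has $m\equiv0$. Apart from $\cosh(\tau b)$, the even eigenfunctions of $-d^2/db^2$ with this Robin condition are of the form $\cos(sb)$ with $s>0$. The corresponding coefficients of $\omega$ are bounded solutions of $m_s''=s^2m_s$ on $\R$, so they vanish. This contradiction proves \eqref{linest}. By the Fredholm alternative, \eqref{lin} is uniquely solvable.

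Given $\omega$ with $\|\omega\|_{C^{1,\alpha}}\le\rho\le1$, define $\lambda$ and $\mu$ by \eqref{lamu}, and put
\[
F=\lambda\sinh\omega-\omega,\qquad G=\mu e^\omega .
\]
As $\lambda=1+O(\rho^2)$, we have $\|F\|_{C^\alpha}\le C\rho^3$, and $\omega\mapsto F$ has Lipschitz constant at most $C\rho^2$. Both $\|G\|_{C^\alpha}$ and the Lipschitz constant of $\omega\mapsto G$ are at most $C/\ell$. By \eqref{linest}, the map sending $\omega$ to the solution of \eqref{lin} has values of norm at most $C_1(\ell\rho^3+1/\ell)$, and Lipschitz constant at most $C_1(\ell\rho^2+1/\ell)$. Take $M=2C_1$ and $\rho=M/\ell$. For large $\ell$ this map is a contraction of the closed ball of radius $\rho$, and its fixed point is the required function.
\end{proof}

\noindent{\bf Proof of Theorem \ref{sharp}.}
\emph{The case $n\ge3$.} With $D_\ep$ and $w$ as in Proposition \ref{tube}, let $\Om$ be the set of points
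\[
x=e^{-\ep y_2}\big(\xi\cos(\ep y_1),\ \sin(\ep y_1)\big),\qquad \xi\in\mathbb S^{n-2},\quad y\in D_\ep,\quad y_2>0,
\]
and put $u(x)=\ep^2|x|\,w(y)$. The set $\Om$ is connected, $\Om=-\Om$, and $|x_n|<2\ep$ in $\Om$.

In polar coordinates one finds that $\Delta u$ equals $e^{\ep y_2}$ times the left side of \eqref{tubeeq}. So $\Delta u=1$. On $\Si$ we have $u=0$ and $\p_\nu u=\ep\,\p_\nu w=\ep/2$. On $T$, which corresponds to $y_2=0$, the evenness of $w$ gives $\p_{\bar N}u=u$. By symmetry, $\p D_\ep$ meets $\{y_2=0\}$ orthogonally. The coordinates $y$ are conformal in each meridian half-plane, so $\bar\Si$ meets $\Sp$ orthogonally.

\emph{The case $n=2$.} With $\omega$ as in Proposition \ref{strip}, let $\theta(a,b)=\int_0^b\p_a\omega(a,s)\,ds$. Then $h=\omega+i\theta$ is holomorphic, $\theta$ vanishes on both axes, and $|\theta|\le M/\ell$. Define
\[
\Psi(\zeta)=\int_0^\zeta e^{h}\,d\zeta,\qquad g(\zeta)=-\int_0^\zeta e^{-h}\,d\zeta,\qquad
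U=\frac12|\Psi|^2+\re\int_0^\zeta g\Psi'\,d\zeta+U_0,
\]
where the constant $U_0$ is chosen so that $U(0,1)=0$. The functions $\Psi$ and $g$ are odd and are real on the real axis, and $U$ is even in $a$ and in $b$.

Since $\re\Psi'>0$ on the convex set $\bar R$, the map $\Psi$ is a $C^2$ diffeomorphism of $\bar R$ onto its image. As a function on this image, $U$ satisfies $\Delta U=2$. Its gradient, written as a complex number, is $p=\Psi+\bar g$, and
\begin{equation}\label{pab}
\p_ap=2e^{i\theta}\sinh\omega,\qquad \p_bp=2ie^{i\theta}\cosh\omega .
\end{equation}

On the side $b=1$, the outward normal of the image is $ie^{i\theta}$. By \eqref{stripbc} and \eqref{pab},
\[
\p_a\Big(\frac2\lambda ie^{i\theta}\Big)=\frac2\lambda e^{i\theta}\p_b\omega=\p_ap,
\]
while $p(0,1)=2i/\lambda$ by \eqref{lamu}. Hence $p=\frac2\lambda ie^{i\theta}$ along this side. So $U=0$ and $\p_\nu U=2/\lambda$ there.

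On the side $a=\ell$ we have
\[
\p_b\big(e^{i\theta}/\mu\big)=ie^{i\theta}\p_a\omega/\mu=ie^h=\p_b\Psi,
\]
while $\Psi(\ell,0)=1/\mu$ by \eqref{lamu}. Hence $\Psi=e^{i\theta}/\mu$, and this side is mapped into the circle of radius $1/\mu$. Along it, $\p_b(\langle\Psi,p\rangle-U)=\langle\Psi,\p_bp\rangle=0$ by \eqref{pab}. At the corner $(\ell,1)$ both $U$ and $\langle\Psi,p\rangle$ vanish. So $\langle\Psi,p\rangle=U$ on this side. The other two sides follow by symmetry.

For large $\ell$, $|\im\Psi|\le2$ on $R$ and $\mu\ell$ is close to $1$. The function $\re\Psi$ increases with $a$. Where $\re\Psi\ge1$ we have
\[
\p_a|\Psi|^2=2e^\omega(\cos\theta\,\re\Psi+\sin\theta\,\im\Psi)>0 .
\]
Where $|\re\Psi|<1$ we have $|\Psi|<3<1/\mu$. By symmetry, $|\Psi|<1/\mu$ whenever $|a|<\ell$. Therefore
\[
\Om=\mu\Psi(R)\subset\mathbb B^2\cap\{|x_2|\le2\mu\},\qquad \Om=-\Om,
\]
and $u(x)=\frac{\mu^2}2U(x/\mu)$ satisfies \eqref{overd} with $c=\mu/\lambda$. Since $\Psi$ is conformal up to the boundary, $\bar\Si$ meets the circle orthogonally.

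\emph{Conclusion.} In both cases $\bar\Si$ is of class $C^2$, $u\in C^2(\bar\Om)$ and $c>0$. Kinderlehrer and Nirenberg \cite{KN} proved that a $C^1$ hypersurface is analytic if a solution of $\Delta u=1$, defined on one side and $C^2$ up to the hypersurface, has $u=0$ and $\p_\nu u=c\ne0$ on it. So $\Si$ is smooth, and $u\in C^\infty(\Om\cup\Si\cup T)$ by Schauder theory.

The set $\Gamma$ consists of two $(n-2)$-spheres, or of four points when $n=2$. Thus $\Om$ is admissible, and Proposition \ref{sign} gives $u<0$. Since $\bar\Si$ is centrally symmetric, it is not a spherical cap. Taking $\ep$ small or $\ell$ large completes the proof. \qed

\begin{thebibliography}{99}

\bibitem{Al} A. D. Alexandrov, \emph{Uniqueness theorems for surfaces in the large. V}, Vestnik Leningrad Univ. 13 (1958), 5--8.

\bibitem{AC} H. W. Alt and L. A. Caffarelli, \emph{Existence and regularity for a minimum problem with free boundary}, J. Reine Angew. Math. 325 (1981), 105--144.

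\bibitem{CFM} A. Cerezo, I. Fern\'andez and P. Mira, \emph{On the classification of Serrin planar domains}, arXiv:2601.09649.

\bibitem{EG} L. C. Evans and R. F. Gariepy, \emph{Measure theory and fine properties of functions}, CRC Press, 1992.

\bibitem{FM} M. M. Fall and F. Mahmoudi, \emph{Hypersurfaces with free boundary and large constant mean curvature: concentration along submanifolds}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 7 (2008), 407--446.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, Springer, 2001.

\bibitem{GX} J. Guo and C. Xia, \emph{A partially overdetermined problem in a half ball}, Calc. Var. Partial Differential Equations 58 (2019), no. 160; arXiv:1807.01507.

\bibitem{GX2} J. Guo and C. Xia, \emph{A partially overdetermined problem in domains with partial umbilical boundary in space forms}, arXiv:2001.10397.

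\bibitem{JLXZ} X. Jia, Z. Lu, C. Xia and X. Zhang, \emph{A characterization of capillary spherical caps by a partially overdetermined problem in a half ball}, arXiv:2311.18581.

\bibitem{JLXZ2} X. Jia, Z. Lu, C. Xia and X. Zhang, \emph{Rigidity and quantitative stability for partially overdetermined problems and capillary CMC hypersurfaces}, arXiv:2311.18585.

\bibitem{KN} D. Kinderlehrer and L. Nirenberg, \emph{Regularity in free boundary problems}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 4 (1977), 373--391.

\bibitem{Li} W. Li, \emph{Rigidity and quantitative stability for a partially overdetermined CMC problem}, arXiv:2612.14145.

\bibitem{MP} R. Magnanini and G. Poggesi, \emph{Quantitative symmetry in a mixed Serrin-type problem for a constrained torsional rigidity}, arXiv:2210.10288.

\bibitem{PT} F. Pacella and G. Tralli, \emph{Overdetermined problems and constant mean curvature surfaces in cones}, Rev. Mat. Iberoam. 36 (2020), 841--867.

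\bibitem{RS} A. Ros and R. Souam, \emph{On stability of capillary surfaces in a ball}, Pacific J. Math. 178 (1997), 345--361.

\bibitem{Se} J. Serrin, \emph{A symmetry problem in potential theory}, Arch. Rational Mech. Anal. 43 (1971), 304--318.

\bibitem{WX} G. Wang and C. Xia, \emph{Uniqueness of stable capillary hypersurfaces in a ball}, Math. Ann. 374 (2019), 1845--1882.

\bibitem{We} H. F. Weinberger, \emph{Remark on the preceding paper of Serrin}, Arch. Rational Mech. Anal. 43 (1971), 319--320.

\end{thebibliography}

\end{document}
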